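# Critical velocity for superfluidity in the one-dimensional mean-field regime: Exact theory for an arbitrary repulsive obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical velocity of a one-dimensional mean-field quantum fluid flowing past a repulsive obstacle of any height, width, and shape. We prove that there is a single subsonic threshold. Below it a nonlinearly stable superflow coexists with a nonlinearly unstable one, at it exactly one stationary flow remains, and above it there is none. This establishes the superfluidity criterion recently stated as an open problem for the Gross-Pitaevskii equation, and extends it to power-law and saturable nonlinearities. The threshold is given exactly by a maximum principle and by a dual minimum principle, both due to a hidden convexity in the squared density. For single-peaked obstacles there are exactly two superflows below threshold. Finally, we obtain by quadrature the optimal lower bound on the critical velocity at given obstacle area, together with an obstacle that attains it.

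## I. Introduction

A quantum fluid passes an obstacle without drag only if it moves slowly enough. Landau's argument [1] places the threshold at the speed of sound for a weakly interacting Bose fluid, but it applies only to weak perturbations. A real obstacle depletes the density, and the flow breaks down earlier by shedding nonlinear excitations. This is observed in atomic condensates [2] and in fluids of light [3].

In one dimension (1D), Hakim [4] solved the stationary Gross-Pitaevskii problem for a $\delta$ peak, where two flows merge at a critical velocity, and treated weak and slowly varying obstacles asymptotically. Rectangular barriers were studied in Refs. [5, 6]. Huynh, Albert, and Larré [7] obtained the narrow- and wide-obstacle limits for a general nonlinearity. Between these limits they computed the critical velocity numerically and observed that it varies monotonically with the width.

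Less has been proved for a general obstacle. For the cubic nonlinearity, Mariş [8] constructed two stationary flows when the obstacle has compact support and small enough area. Arcoya, López-Martínez, and Martínez-Teruel [9] recently removed the support condition, weakened the smallness hypothesis, and excluded stationary flows just below the speed of sound. They state the expected picture as a *superfluidity criterion*: every finite positive measure should have a critical velocity, with a stable and an unstable flow below it and no subsonic flow above it. Their existence and nonexistence ranges need not meet, and they leave both stability and instability open. Rigorous results for $\delta$ peaks and weak potentials are also reviewed in Ref. [9].

In this paper, we prove this criterion in full, for a class of nonlinearities containing all the examples of Ref. [7]. The model is set out in Sec. II. Section III gives the criterion and two exact formulas for the critical velocity, with proofs in Appendices A–D. Section IV and Appendix E count the flows past a single-peaked obstacle. Section V and Appendix F give the optimal bound at fixed area. We conclude in Sec. VI.

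## II. Superfluid hydrodynamics

We take $\hbar$, the particle mass, the asymptotic density, and the asymptotic speed of sound equal to one. Without losses, the wavefunction obeys

$$i\psi_t=-\tfrac12\psi_{xx}+U\psi+g(|\psi|^2)\psi. \tag{1}$$

The obstacle $U$ is any nonzero finite positive Borel measure. This includes integrable potentials $U(x)\ge0$ and sums of $\delta$ peaks. We call its total mass $\|U\|$ its area.

The function $g$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $g'>0$, $g'(1)=1$, and

$$[n^3g'(n)]'>0. \tag{2}$$

Condition (2) says that the current carried by a uniform sonic flow increases with its density. It holds for $g\propto n^\nu$ with any $\nu>0$, and for $g\propto n/(n_{\rm s}+n)$ with any $n_{\rm s}>0$.

Write $\psi=Ae^{i\theta}$, $n=A^2$, and $u=\theta_x$, and let $v\in(0,1)$ be the injection velocity. A *superflow* is a stationary state with $u=v/n$, $A>0$, and $A-1\in H^1(\mathbb R)$. Its frequency is $\mu=g(1)+v^2/2$, and its amplitude solves

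$$-A''+2UA+f(A)=0,\qquad f(A)=2A\,b(A^2),\qquad b(n)=g(n)-g(1)+\frac{v^2}{2}\Big(\frac1{n^2}-1\Big) \tag{3}$$

in the sense of distributions.

By Eq. (2), $b'=(n^3g'-v^2)/n^3$ changes sign once, at the sonic density $n_*<1$. Hence $b$ has exactly two zeros, $\beta<n_*$ and $1$, and is negative only between them. Set

$$W(n)=2\int_1^n b(s)\,ds,\qquad F(A)=\tfrac12W(A^2),$$

so that $F'=f$ and $f'(1)=4(1-v^2)>0$. There is a unique $d\in(0,\sqrt\beta)$ with $F(d)=0$. One has $F<0$ on $(0,d)$, $F\ge0$ on $[d,\infty)$, and $f(d)>0$. The number $d$ is the minimum amplitude of the free gray soliton.

Superflows are the critical points of the action $J$, or of the conserved energy $\mathcal H$:

$$J(A)=\int\big[\tfrac12A'^2+F(A)\big]dx+\int(A^2-1)\,dU,\qquad \mathcal H(n,u)=J(\sqrt n)+\frac12\int n\Big(u-\frac vn\Big)^2dx. \tag{4}$$

The derivative $J'(A)$ is the left-hand side of the first of Eqs. (3). The Hessian of $J$ is $Q(\phi)=\langle L\phi,\phi\rangle$, with $L=-\partial_x^2+2U+f'(A)$. At a superflow, integration by parts gives

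$$Q(Ah)=\int\Big\{nh'^2+\frac4n\big[n^3g'(n)-v^2\big]h^2\Big\}dx. \tag{5}$$

We measure perturbations by $\|\delta n\|_{H^1}+\|\delta u\|_{L^2}$, which ignores a global phase. A superflow is *stable* if solutions of Eq. (1) that start close enough to it exist globally and stay within any prescribed distance of it. It is *unstable* if some solutions starting arbitrarily close leave a fixed neighborhood of it.

## III. Obstacle of arbitrary shape

**Result 1.** *For every obstacle $U$ there is a velocity $v_{\rm c}\in(0,1)$ with the following properties.*

*(a) If $0<v<v_{\rm c}$, exactly one superflow $A_+$ has $Q\ge0$. It lies above every other superflow and is stable. There is also an unstable superflow $A_-$.*

*(b) If $v=v_{\rm c}$, there is exactly one superflow $A_{\rm c}$, and it is a nondegenerate saddle-node point of Eq. (3).*

*(c) If $v_{\rm c}<v<1$, there is no superflow.*

*Moreover, $\tilde U\ge U$ and $\tilde U\ne U$ imply $v_{\rm c}(\tilde U)<v_{\rm c}(U)$.*

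For $g(n)=n$, and after rescaling lengths and velocities by $\sqrt2$, parts (a) and (c) contain the criterion of Ref. [9].

The key is to use $w=n^2=A^4$ as the unknown. One has $A^3J'(A)=\mathcal E[w]$, where

$$\mathcal E[w]=-\frac{w''}{4}+\frac{3w'^2}{16w}+2Uw+\Gamma(w),\qquad \Gamma(w)=2w\big[g(\sqrt w)-g(1)\big]+v^2(1-w). \tag{6}$$

The function $w'^2/w$ is jointly convex in $(w,w')$, and $\Gamma''=(n^3g')'/(2n^3)$. Condition (2) is therefore exactly the statement $\Gamma''>0$, and it makes the stationary equation convex in $w$. This brings the problem close to the classical theory of convex nonlinear eigenvalue problems [10].

To express $v_{\rm c}$, define

$$\Phi_v(V)=\min_{0\le w\le1}\,[2Vw+\Gamma(w)]. \tag{7}$$

This function is nondecreasing in both $v$ and $V$. Call a pair $(m,r)$ *admissible* if $m\in H^1\cap L^1$ is positive, $r$ is bounded, and the distribution

$$V=U-\frac{m''}{8m}-\frac{3(mr)'}{4m}-\frac32r^2 \tag{8}$$

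is a bounded function.

**Result 2.** *The critical velocity is given by both*

$$v_{\rm c}^2=\max_{B}\ \inf_x\ \frac{B''/B+2[g(1)-g(B^2)-U]}{B^{-4}-1} \tag{9}$$

*and*

$$v_{\rm c}=\min_{(m,r)}\ \sup\Big\{v\in(0,1):\int m\,\Phi_v(V)\,dx\le0\Big\}. \tag{10}$$

*The maximum runs over $0<B<1$ with $1-B\in H^1$, and the minimum over admissible pairs. Both are attained.*

When the numerator in Eq. (9) is not a function, the infimum means the largest $\lambda$ for which the numerator minus $\lambda$ times the denominator is a nonnegative distribution, and $-\infty$ if there is none.

Every trial profile in Eq. (9) gives a rigorous lower bound, and every trial pair in Eq. (10) gives a rigorous upper bound. Neither requires solving a differential equation. Equation (9) is of the nonlinear Collatz-Wielandt type developed by Il'yasov [11] for locating saddle-node points.

Equation (10) has a simple physical meaning. For a barrier of height $U_0<g(1)-g(0)$, the root $\bar v_{\rm c}\in(0,1)$ of $\Phi_v(U_0)=0$ is the local Landau velocity, which is the leading wide-obstacle result of Refs. [4, 7]. For $g(n)=n$ this equation reads $v^2=[\frac23(\mu-U_0)]^3$. The local criterion thus becomes exact at any width once it is averaged with the optimal weight and the potential is corrected as in Eq. (8).

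## IV. Single-peaked obstacle

We now take the obstacles of Ref. [7], $U(x)=U_0\,p(|x|/\sigma)$ with $U_0>0$. We only require $p\ge0$ to be integrable and nonincreasing, with $p(0)=p(0^+)=1$. We set $\bar v_{\rm c}=0$ when $U_0\ge g(1)-g(0)$.

**Result 3.** *For such an obstacle there are exactly two superflows at each $v\in(0,v_{\rm c})$. Both are even and increase with $|x|$. The upper one is stable and the lower one is unstable. The critical velocity decreases strictly with $U_0$ and with $\sigma$, and*

$$v_{\rm c}>\bar v_{\rm c}\quad\text{for all }\sigma,\qquad \lim_{\sigma\to\infty}v_{\rm c}=\bar v_{\rm c}. \tag{11}$$

The two-branch diagram of the $\delta$ peak therefore holds at all widths and heights, including the tunneling regime. The monotonicity observed numerically in Ref. [7] is a general property. Equation (5) also shows that the critical flow, which has a zero mode, is supersonic somewhere.

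## V. Obstacle of given area

How slow must the flow be if only the area of the obstacle is known? On $[\beta,1]$ define $q(n)=\sqrt{-2b(n)}$. Let $n_{\rm e}$ be the unique root of $W(n)+2nb(n)=0$ in $(\beta,1)$, and set

$$M(v)=q(n_{\rm e})+\int_\beta^{n_{\rm e}}\frac{q(n)}{n}\,dn. \tag{12}$$

**Result 4.** *If $\|U\|\le M(v)$, then $v_{\rm c}\ge v$. The constant $M(v)$ is optimal for every $v\in(0,1)$. Indeed, consider the obstacle given parametrically by*

$$U_*=v^2+2g(1)-2g(n)-ng'(n),\qquad |x|=\int_\beta^n\frac{ds}{2s\,q(s)},\qquad \beta\le n\le n_{\rm e}, \tag{13}$$

*and equal to zero at larger $|x|$. It is nonnegative, has area $M(v)$, and has critical velocity exactly $v$.*

For $g(n)=n$, the ingredients are

$$q^2=\frac{(1-n)(2n^2-v^2n-v^2)}{n^2},\quad \beta=\frac{v^2+\sqrt{v^4+8v^2}}4,\quad n_{\rm e}=\frac{1+2v^2}{3},\quad U_*=2+v^2-3n.$$

It follows that $M(v)=\sqrt2\ln(1/v)+O(1)$ as $v\to0$. At large area, the smallest possible critical velocity is therefore of order $\exp(-\|U\|/\sqrt2)$. This is far below the value $v_{\rm c}\simeq1/(2\|U\|)$ of a $\delta$ peak with the same area [4, 7]. For comparison, the explicit area condition of Refs. [8, 9] gives no information at any velocity once $\|U\|\ge4/3$ in our units.

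## VI. Conclusion and perspectives

We have shown that any localized repulsive obstacle has a sharp critical velocity in the 1D mean-field regime. A nonlinearly stable superflow persists up to it, accompanied by an unstable one. The threshold is fixed by two dual variational formulas and obeys an optimal bound in terms of the area.

We have not treated sign-changing obstacles, particle losses, or the emission of solitons above threshold. Higher dimensions will require a different argument, since the current is then no longer uniform and the problem does not reduce to the scalar equation (6).

## Appendix A: Properties of Eq. (3)

We call $B$ a *subsolution* if $0<B\le1$, $1-B\in H^1$, and $J'(B)\le0$. Since $f(B)$ increases with $v$ for $B<1$, a subsolution at $v$ is also one at any lower velocity.

**A1. Every superflow satisfies $d\le A\le1$ and $A'^2\le2F(A)$.** For $g(n)=n$ this is Theorem 1.1 of Ref. [9].

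Testing Eq. (3) with $(A-1)_+$ gives $A\le1$. The derivative $A'$ has locally bounded variation, vanishes at infinity, and can only jump upward. It therefore tends to zero at the left end $x_0\ge-\infty$ of any maximal interval on which $A'<0$. On that interval, as long as $A>0$,

$$d[A'^2-2F(A)]=2A\,[A'(x^-)+A'(x^+)]\,dU\le0.$$

Hence $A'^2-2F(A)\le-2F(A(x_0))$.

Suppose that $x_1=\inf\{x:A(x)<d\}$ is finite. Since $f(d)>0$, $A$ is convex near $x_1$, so $A'(x_1^-)<0$. The inequality above gives $A'(x_1^-)^2\le-2F(A(x_0))\le0$, a contradiction. Thus $A\ge d$. The gradient bound follows where $A'<0$, and by reflection where $A'>0$.

**A2. Above any subsolution $B$ there is a superflow $A<1$ with $Q\ge0$ and $J(A)\le0$.** The same holds if $B\in(0,1)$ is a constant with $2UB+f(B)\le0$.

Minimize $J$ over $B\le A\le1$ with $1-A\in H^1$. The direct method gives a minimizer. In the first case one uses $|F(A)|\le C(1-B)^2$. In the second, $B\ge\sqrt\beta$, so $F(A)\ge\delta(1-A)^2$ with $\delta>0$. The term containing $U$ is weakly continuous because $U$ is finite. The minimum is at most $J(1)=0$.

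Let $K$ exceed the Lipschitz constant of $f$ on $[\inf B,1]$. Put $\mathcal K=-\partial_x^2+2U+K$ and $\hat A=A-\mathcal K^{-1}J'(A)$, so that $\mathcal K\hat A=KA-f(A)$. Then $\mathcal K(\hat A-B)\ge0$ and $\mathcal K(1-\hat A)\ge0$, and the maximum principle gives $B\le\hat A\le1$. By Taylor's formula,

$$J(\hat A)\le J(A)-\tfrac12\langle\mathcal K(\hat A-A),\hat A-A\rangle.$$

The minimizer therefore has $\hat A=A$ and solves Eq. (3).

From $(-\partial_x^2+K)(1-A)\ge2UA$ we get $A<1$ everywhere. Small nonnegative variations of compact support are thus allowed, and $Q$ is nonnegative on them. Since $Q(|\phi|)=Q(\phi)$, it follows that $Q\ge0$.

**A3. Consequences of convexity.** Let $A$ be a superflow and let $B\in1+H^1$ be positive. Put $w=A^4$, $z=B^4$, and $\chi=(z-w)/(4A^3)$. The derivative of $\mathcal E$ at $w$ is $\eta\mapsto A^3L[\eta/(4A^3)]$. Equation (6) then gives the exact identity

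$$\mathcal E[z]=A^3L\chi+D,\qquad D=3z\Big(\frac{B'}B-\frac{A'}A\Big)^2+\Gamma(z)-\Gamma(w)-\Gamma'(w)(z-w). \tag{14}$$

Here $D\ge0$, and $D>0$ wherever $B\ne A$. If $B$ is a subsolution, then $L\chi\le-D/A^3$. We draw three conclusions.

(i) *If $Q\ge0$ at $A$, every subsolution lies below $A$.* Testing with $\chi_+$ gives $0\le Q(\chi_+)\le-\int D\chi_+/A^3$, so $\chi_+=0$. In particular, at most one superflow has $Q\ge0$. We call it $A_+$.

(ii) *If $L\phi=0$ for some positive $\phi\in H^1$, then $A$ is the only subsolution.* Testing with $\phi$ gives $\int D\phi/A^3\le0$, so $B=A$.

(iii) *$A_+$ has the least action among superflows.* For any superflow $A$, the profiles $A_t=[(1-t)A^4+tA_+^4]^{1/4}$ are subsolutions by convexity, and they increase with $t$ by (i). Hence $dJ(A_t)/dt\le0$.

Finally, $Q$ is a compact perturbation of the coercive form $\int[\phi'^2+f'(1)\phi^2]$. If $Q\ge0$ is not coercive, it therefore vanishes at some $\phi\ne0$, and also at $|\phi|$. Then $L|\phi|=0$. By uniqueness for the Cauchy problem, $|\phi|$ is positive and the kernel is one-dimensional.

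**A4. A coercivity estimate.** Fix $d_+\in(d,\sqrt\beta)$ and put $\zeta(A)=-\frac25(d_+-A)_+$. The function $F-f\zeta$ is positive on $[d,d_+]$, hence on $[d_-,d_+]$ for some $d_-\in(0,d)$.

For $A=d_--t$ with $t>0$, redefine $f(A)=f(d_-)+K_1t^2$, keeping $F'=f$. There,

$$F-f\zeta\ge(F-f\zeta)(d_-)-\tfrac35f(d_-)t+\tfrac1{15}K_1t^3.$$

For large $K_1$ we obtain $F-f\zeta\ge\delta(A-1)^2$ on all of $\mathbb R$, for some $\delta\in(0,\frac1{10})$. We also have $\zeta'\le\frac25$ and $A^2-1-2A\zeta\ge-2$. The modified action is $C^1$ on $1+H^1$ and satisfies

$$J(A)-\langle J'(A),\zeta(A)\rangle\ge\delta\|A-1\|_{H^1}^2-2\|U\|. \tag{15}$$

The constant $\delta$ is locally uniform in $v$. The proof of A1 is unaffected by the modification, so the critical points of the modified action are exactly the superflows.

## Appendix B: Derivation of the threshold and of Eqs. (9) and (10)

Let $v_{\rm c}$ be the supremum of the velocities in $(0,1)$ that admit a superflow. The existence part of Appendix F, which relies only on Appendix A, shows that $v_{\rm c}>0$. By A1 and A2, superflows exist at all $v<v_{\rm c}$.

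At $v=1$, Eq. (2) gives $W<0$ on $(0,1)$, so $d\to1$ as $v\to1$. If $v_{\rm c}$ were $1$, A1 would give superflows converging uniformly to $1$, and Eq. (3) would force $U=0$. Hence $v_{\rm c}<1$.

As $v\uparrow v_{\rm c}$, the flows $A_+$ satisfy $J(A_+)\le0$. By Eq. (15) they are bounded in $1+H^1$, and by A1 they stay away from zero. A weak limit is a superflow at $v_{\rm c}$. By A2 there is then a superflow $A_{\rm c}<1$ at $v_{\rm c}$ with $Q\ge0$.

If this $Q$ were coercive, the implicit function theorem would give superflows beyond $v_{\rm c}$. So $A_{\rm c}$ has a positive zero mode $\phi$, and by A3(ii) it is the only subsolution at $v_{\rm c}$.

To see that the fold is nondegenerate, insert $B=A_{\rm c}+t\phi$ in Eq. (14) and test with $\phi/A_{\rm c}^3$. The terms of order $t^2$ give $\int f''(A_{\rm c})\phi^3>0$. We also have $\int\partial_vf(A_{\rm c})\,\phi>0$. These are the two nondegeneracy conditions for a saddle-node point.

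For $v<v_{\rm c}$, $A_{\rm c}$ is a subsolution but not a solution. By A3(ii), $A_+$ then has no positive zero mode, so **its Hessian is coercive**.

If $\tilde U\ge U$ and $\tilde U\ne U$, the critical flow of $\tilde U$ is a subsolution for $U$ but not a solution. This is possible only below $v_{\rm c}(U)$, which proves strict monotonicity.

Suppose that the infimum in Eq. (9) exceeded $v_{\rm c}^2$ for some $B$. Then $B$ would be a subsolution at some $v\in(v_{\rm c},1)$, contradicting A2. Equality holds for $B=A_{\rm c}$, which proves Eq. (9).

For Eq. (10), we use

$$\frac{3w'^2}{16w}\ge\frac32rw'-3r^2w,$$

with equality when $r=A'/A$. For any superflow and any admissible pair, integration by parts gives

$$0=\langle\mathcal E[w],m\rangle\ge\int m\,[2Vw+\Gamma(w)]\,dx\ge\int m\,\Phi_v(V)\,dx. \tag{16}$$

There is no contribution from infinity: $m'$ and $mr$ are in $L^2$, and one can use cutoffs whose derivatives tend to zero in $L^2$. Every admissible pair thus gives a value at least $v_{\rm c}$ in Eq. (10).

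Now choose $m=\phi/A_{\rm c}^3$ and $r=A_{\rm c}'/A_{\rm c}$. The mode $\phi$ decays exponentially because $U\ge0$ and $f'(1)>0$. The weight $m$ annihilates the range of the linearization of Eq. (6), which reads

$$\eta\mapsto-\tfrac14\eta''+\tfrac32r\eta'-3r^2\eta+2U\eta+\Gamma'(w_{\rm c})\eta,\qquad w_{\rm c}=A_{\rm c}^4.$$

This says that $2V+\Gamma'(w_{\rm c})=0$. So $V$ is bounded, and $w_{\rm c}(x)$ is the unique minimizer in Eq. (7) at $v=v_{\rm c}$. Both inequalities in Eq. (16) are then equalities. Since $w_{\rm c}<1$, we have $\Phi_v(V)>\Phi_{v_{\rm c}}(V)$ pointwise for $v>v_{\rm c}$. This pair therefore gives exactly $v_{\rm c}$.

## Appendix C: Derivation of the second superflow

Fix $v<v_{\rm c}$ and use the modified action of A4. Let $J_0$ be the action without obstacle. Its only nonconstant critical points are the translates of the even gray soliton $A_0$, with $A_0(0)=d$. Put $S=J_0(A_0)>0$. As in Ref. [9], we look for a mountain pass below the level $J(A_+)+S$.

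**The level.** We first build a path of profiles $B\le1$ along which $J_0\le S$.

1. Start from $1$ and follow $B=A_0(|x|+\tau)$, with $\tau$ decreasing from $\infty$ to $0$.
2. Insert at the origin a plateau $B=d$ and lengthen it to $2\ell$. This leaves $J_0=S$.
3. Replace the plateau by $d-t\cos(\pi x/2\ell)$, with $0\le t\le d-d_-$.

The last step changes $J_0$ by at most $\pi^2t^2/(8\ell)-(4\ell t/\pi)\min_{[d_-,d]}f$. For large $\ell$, the path keeps $J_0\le S$ and ends with $J_0<0$.

Now consider the path $\min(A_+,B)$, which starts at $A_+$, and put $\bar B=\max(A_+,B)$. Since $U\ge0$,

$$J(\min(A_+,B))-J(A_+)=J(B)-J(\bar B)\le J_0(B)-J_0(\bar B).$$

Because $d\le A_+<1$, we have $J_0(\bar B)>0$ unless $B\equiv1$. The right-hand side is therefore always smaller than $S$, and it is negative at the endpoint $e$ of the path.

Let $c$ be the infimum, over paths from $A_+$ to $e$, of the maximum of $J$. Coercivity at $A_+$ and the path above give

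$$J(A_+)<c<J(A_+)+S. \tag{17}$$

**Compactness.** Let $J(A_k)\to c$ and $J'(A_k)\to0$. By Eq. (15) the sequence is bounded. A subsequence converges weakly to a superflow $A$, and we put $\eta_k=A_k-A$. For bounded arguments,

$$|F(A+\eta)-F(A)-F(1+\eta)|\le C|A-1||\eta|,$$
$$|f(A+\eta)-f(A)-f(1+\eta)|\le C\min(|A-1|,|\eta|).$$

Together with $\int|\eta_k|\,dU\to0$, these bounds give $J_0(1+\eta_k)\to c-J(A)$ and $J_0'(1+\eta_k)\to0$.

If $\|\eta_k\|_\infty\to0$, testing with $\eta_k$ gives strong convergence. Otherwise, along a subsequence, translates of $1+\eta_k$ converge weakly to $A_0$. Splitting off this soliton in the same way leaves a remainder whose limiting action is nonnegative, by Eq. (15) with $U=0$. Then A3(iii) gives $c\ge J(A)+S\ge J(A_+)+S$, contradicting Eq. (17).

The Palais-Smale condition thus holds at level $c$. The set $\mathcal C$ of critical points at this level is compact, and it is nonempty by the mountain-pass theorem [12].

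**Choice of $A_-$.** We follow an argument of Hofer [13]. Let $O$ be the component of the open set $\{J<c\}$ containing $A_+$. Let $O'$ be the union of the other components, so that $e\in O'$. By A3(i), $Q$ takes negative values at each point of $\mathcal C$. Hence $\mathcal C\subset\overline O\cup\overline{O'}$.

Suppose that no point of $\mathcal C$ belongs to both closures. Then $\mathcal C\cap\overline O$ and $\mathcal C\cap\overline{O'}$ have open neighborhoods $N$ and $N'$ such that $O\cup N$ and $O'\cup N'$ are disjoint. The quantitative deformation lemma (Lemma 2.3 of Ref. [12]) pushes an almost optimal path below the level $c$, except within an arbitrarily small distance of $\mathcal C$. This gives a path from $A_+$ to $e$ inside the union of these two disjoint open sets, which is impossible. There is therefore a superflow

$$A_-\in\overline O\cap\overline{O'},\qquad J(A_-)=c. \tag{18}$$

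## Appendix D: Derivation of stability and instability

**The flow.** Take nonvanishing data at finite distance from a superflow $\psi_{\rm s}$. Let $\vartheta$ be a mollification of the phase difference between the two, and write $\psi=e^{-i\mu t}(\psi_{\rm s}e^{i\vartheta}+z)$. Then $z(0)\in H^1$ and

$$iz_t=Hz+R+\mathcal N(z).$$

Here $H=-\frac12\partial_x^2+U$ is self-adjoint with form domain $H^1$, and $R\in L^2$ is independent of time. The map $\mathcal N$ is locally Lipschitz in $H^1$ as long as $|\psi|$ stays away from zero.

Shifting $z$ by $(H+1)^{-1}R\in H^1$ absorbs $R$ into $\mathcal N$. The contraction principle then gives a unique local solution in $H^1$. Differentiating in the interaction picture shows that its Hamiltonian, equal to $\mathcal H$ up to a constant, is conserved.

While $(n,u)$ stays close to the superflow, $|\psi|$ is bounded above and below. Then $\|z\|_{L^2}$ grows at most exponentially and $z_x-ivz$ stays bounded in $L^2$, so the solution continues. It satisfies, in distributions,

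$$n_t=-\partial_x\frac{\delta\mathcal H}{\delta u},\qquad u_t=-\partial_x\frac{\delta\mathcal H}{\delta n}. \tag{19}$$

**Stability of $A_+$.** By Eq. (4) and the coercivity of $Q$, the excess energy near $A_+$ is bounded above and below by positive multiples of the squared distance. Conservation of $\mathcal H$ gives stability.

**Instability of $A_-$.** We adapt the Lyapunov argument of Grillakis, Shatah, and Strauss [14], used in hydrodynamic variables by Lin [15]. Property (18) replaces their nondegeneracy hypothesis.

Let $X=(\delta n,\delta u)\in H^1\times L^2$ be the deviation from the superflow $A_-$, so that $\mathcal H(0)=c$ and $\mathcal H'(0)=0$. Since $Q$ takes negative values, so does $\mathcal H''(0)$. Derivatives of test functions are dense in $H^1$ and in $L^2$. We can thus choose $p_1,p_2\in C_c^\infty$ such that $Y=(p_1',p_2')$ is a negative direction.

On a small ball around $0$, $\mathcal H$ is strictly concave along $Y$ and the amplitude stays above $d_-$. Choose $s_0>0$ and then $\varepsilon>0$ so small that this ball contains all $X+sY$ with $\|X\|<\varepsilon$ and $|s|\le s_0$, and that $\mathcal H<c$ on the two balls

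$$\mathcal B_\pm=\{X\pm s_0Y:\|X\|<\varepsilon\}.$$

Since $J\le\mathcal H$, the amplitudes of a connected set of states with $\mathcal H<c$ lie in a single component of $\{J<c\}$. By concavity, any $X$ with $\|X\|<\varepsilon$ and $\mathcal H(X)<c$ is joined to $\mathcal B_+$ or to $\mathcal B_-$ by a segment on which $\mathcal H<c$. By Eq. (18), taking $u=v/n$, such states exist with amplitude in $O$ and with amplitude in $O'$.

The balls $\mathcal B_\pm$ therefore correspond to different components, and every segment between them reaches the level $c$. For each $\|X\|<\varepsilon$ there is thus an $s$ with $|s|\le s_0$ such that

$$c\le\mathcal H(X+sY)\le\mathcal H(X)+s\langle\mathcal H'(X),Y\rangle. \tag{20}$$

Now set $\Lambda=\int(p_2\,\delta n+p_1\,\delta u)\,dx$. Equation (19) gives $d\Lambda/dt=\langle\mathcal H'(X),Y\rangle$. Start from an arbitrarily small nonzero multiple of $Y$, whose energy is $\mathcal H_0<c$. As long as $\|X\|<\varepsilon$, Eq. (20) gives

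$$|d\Lambda/dt|\ge(c-\mathcal H_0)/s_0.$$

The derivative is continuous, so its sign is fixed. Since $\Lambda$ is bounded for $\|X\|<\varepsilon$, the solution leaves this ball in finite time. This completes the proof of Result 1.

## Appendix E: Derivation of Result 3

**Symmetry.** We use moving planes [16]. Let $A$ be a superflow, and for $x\ge\lambda>0$ put $y_\lambda(x)=A(x)-A(2\lambda-x)$. This function vanishes at $\lambda$ and at infinity. It obeys

$$-y_\lambda''+a_\lambda y_\lambda=2[U(2\lambda-x)-U(x)]A(2\lambda-x)\ge0,$$

where $a_\lambda$ is $2U$ plus a difference quotient of $f$. The right-hand side is not identically zero, since otherwise $U$ would be periodic.

Because $A\le1$ and $f'(1)>0$, there is an $x_*$, independent of $\lambda$, such that $a_\lambda>0$ wherever $x\ge x_*$ and $y_\lambda<0$. By the maximum principle, $y_\lambda\ge0$ as soon as this holds on $[\lambda,\max(\lambda,x_*)]$. In particular it holds for $\lambda\ge x_*$.

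Whenever $y_\lambda\ge0$, the strong maximum principle and Hopf's lemma give $y_\lambda>0$ for $x>\lambda$ and $y_\lambda'(\lambda)=2A'(\lambda)>0$. These inequalities persist on bounded intervals for nearby $\lambda$. The set of $\lambda$ with $y_\lambda\ge0$ is thus nonempty, open, and closed in $(0,\infty)$, so it is the whole interval. Letting $\lambda\to0$ and repeating the argument for $A(-x)$ shows that $A$ is even, with $A'>0$ for $x>0$.

**Counting.** Differentiating Eq. (3) gives $LA'=-2AU'\ge0$ on $(0,\infty)$. For a test function $\phi$ supported there,

$$Q(\phi)=\int A'^2\big[(\phi/A')'\big]^2dx+\langle LA',\phi^2/A'\rangle\ge0.$$

So every superflow has $Q\ge0$ on $H_0^1(0,\infty)$.

Suppose there are three superflows, with squared densities $w_1,w_2,w_3$. They are even, so their central values differ, say $w_1(0)<w_2(0)<w_3(0)$. Choose a convex combination $z$ of $w_1$ and $w_3$ with $z(0)=w_2(0)$. It defines a subsolution, which is not a solution because $\Gamma$ is strictly convex.

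Apply Eq. (14) with $w=w_2$. The function $\chi$ has $\chi(0)=\chi'(0)=0$ and $L\chi\le0$. The argument of A3(i), on the half-line, gives $\chi\le0$. Hopf's lemma then forces $\chi\equiv0$, so $z=w_2$ is a solution, a contradiction. Hence $A_\pm$ are the only superflows.

**Dependence on the obstacle.** The potential increases pointwise with $U_0$ and $\sigma$, so strict monotonicity follows from Result 1.

If $v=\bar v_{\rm c}>0$, then $U_0+b(n_*)=0$. Applying A2 to the constant $\sqrt{n_*}$ gives a superflow with $n\ge n_*$. By Eq. (5) it has no zero mode, so $\bar v_{\rm c}<v_{\rm c}$. If $\bar v_{\rm c}=0$, this inequality is part of Result 1.

If $v\in(\bar v_{\rm c},1)$, then $\Phi_v(U_0-k^2/8)>0$ for some small $k>0$. The pair $m=\operatorname{sech}(kx)$, $r=0$ has $V\ge U-k^2/8$. By dominated convergence, $\int m\,\Phi_v(V)\,dx>0$ for large $\sigma$, and Eq. (16) gives $v_{\rm c}<v$. This proves Eq. (11).

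## Appendix F: Derivation of Eqs. (12) and (13)

On $[\beta,1]$ put $\rho=\sqrt{W/n}$. Then

$$(nW)'=W+2nb=n(\rho^2-q^2),\qquad -2n\rho\rho'=\rho^2+q^2. \tag{21}$$

The function $(nW)'$ is strictly convex, because $(nW)'''=2(3g'+ng'')>0$. It is positive at $\beta$ and vanishes at $1$ with positive slope. It therefore has a single zero $n_{\rm e}$ in $(\beta,1)$. Moreover, $\rho\le q$ on $[n_{\rm e},1]$, $\rho(n_{\rm e})=q(n_{\rm e})$, and $(nW)''<0$ on $[\beta,n_{\rm e}]$.

**Existence.** Replace $f$ by zero on $[0,\sqrt\beta]$, and extend $q$ by zero below $\beta$. The new primitive satisfies $F\ge\delta(1-A)^2$ on $[0,1]$. The argument of A2 with $B=0$ gives a solution $A$ of the modified equation with $0\le A\le1$. It is positive by uniqueness for the Cauchy problem.

Put $r=A'/A=n'/(2n)$. The equation reads $r'=2U-r^2-q^2$, so

$$2\|U\|=\int(r^2+q^2)\,dx. \tag{22}$$

The argument of A1 gives $|r|\le\rho$ wherever $n\ge\beta$. We bound the integrand in two ranges.

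- For $\beta\le n\le n_{\rm e}$, we have $r^2+q^2\ge2|r|q=(q/n)|n'|$.
- For $n_{\rm e}\le n<1$, we have $(\rho-|r|)(q^2/\rho-|r|)\ge0$. By Eq. (21), this reads $r^2+q^2\ge-\rho'(n)|n'|$.

Suppose that $\min n<\beta$. The density then sweeps $[\beta,1)$ on each side of its minimum, and each sweep contributes at least $M(v)$ to the integral in Eq. (22). The region $n<\beta$ adds a positive amount, so $\|U\|>M(v)$.

Thus $\|U\|\le M(v)$ implies $n\ge\beta$, and $A$ is a superflow of the original equation.

As $v\to0$, we have $\beta\to0$ and $q^2\to2[g(1)-g(n)]$. The density $n_{\rm e}$ stays away from zero, since it maximizes $nW$ on $[\beta,1]$, where $nW\le Cn$ and the maximum stays bounded below. By Fatou's lemma, $M(v)\to\infty$. Every obstacle therefore has $v_{\rm c}>0$, as used in Appendix B.

**Optimality.** Build an even profile with $n(0)=\beta$ as follows. For $x>0$, take $r=q(n)$ until $n=n_{\rm e}$, which happens at finite $x$ because $\beta$ is a simple zero of $b$. Beyond that point take $r=\rho(n)$. The profile is $C^1$, and its outer parts are free soliton tails.

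In the inner part, $r'=-2nb'$. The profile therefore solves Eq. (3) with the potential

$$\tfrac12(r'+r^2+q^2)=-nb'-2b=-\tfrac12(nW)''>0,$$

which is $U_*$. Both bounds on the integrand of Eq. (22) are equalities, so $\|U_*\|=M(v)$.

It remains to exhibit a positive zero mode. In the inner part, $\phi=1/A$ satisfies

$$\phi''/\phi=r^2-r'=2nb'-2b=2U_*+f'(A).$$

In the tails, $|A'|$ solves $L\phi=0$ by translation invariance. At the junctions, its logarithmic derivative is $f(A)/A'=-q^2/r=-r$, which is also that of $1/A$. Suitable multiples thus join into a positive zero mode in $H^1$.

By A3(ii), this flow is the only subsolution at velocity $v$. By Appendix B this forces $v_{\rm c}(U_*)=v$. Strict monotonicity then gives $v_{\rm c}((1+\epsilon)U_*)<v$ for every $\epsilon>0$, so $M(v)$ cannot be increased.
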